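\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Nearly Gr\"unbaum Colorings of Triangulations of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the edges of an $n$-vertex triangulation of a surface of Euler genus $g\geq 1$ can be $3$-colored so that all but $O(g\log(2+n/g))$ faces receive three different colors. For triangulations of subexponential growth we reduce the number of exceptional faces to $O(g)$, which is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

By an observation of Tait, the Four Color Theorem (4CT) says that the edges of a triangulation of the sphere can be $3$-colored so that each face sees all three colors. On any surface such a coloring is called a {\it Gr\"unbaum coloring}, after Gr\"unbaum's conjecture of 1968 that triangulations of orientable surfaces always have one \cite{gr}. Albertson, Alpert, belcastro and Haas \cite{aabh} confirmed this for toroidal triangulations with $\chi\neq 5$, and Inoue, Kawarabayashi, Miyashita, Mohar and Sonobe \cite{torus} later removed the restriction on $\chi$. There is little room to go further in this form. The conjecture fails in every orientable genus at least five (Kochol \cite{k}) and in genus three and four (Ulrigg \cite{u}), while $K_6$ has no Gr\"unbaum coloring in the projective plane.

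One may still ask by how much the conjecture fails. Given a $3$-coloring of the edges, call a face {\it bad} if two of its edges have the same color. We show that on every surface, orientable or not, very few bad faces are needed.

\begin{theorem}\label{mainthm}
There are absolute constants $C$ and $\lambda>1$ such that the following hold for every $n$-vertex triangulation $G$ of a surface of Euler genus $g\geq1$.
\begin{enumerate}
\item[(a)] The edges of $G$ have a $3$-coloring with at most $Cg\log(2+n/g)$ bad faces.
\item[(b)] If, for some integer $\rho\geq1$, every ball of radius $\rho$ in $G$ has at most $\lambda^\rho$ vertices, then the edges of $G$ have a $3$-coloring with at most $C_\rho\, g$ bad faces, where $C_\rho$ depends only on $\rho$.
\end{enumerate}
In each case the same bound holds for the number of vertices that must be deleted to make $G$ $4$-colorable.
\end{theorem}

Part (b) applies, with a single $\rho$, to any class of triangulations whose balls obey a common polynomial or subexponential growth bound. The factor $g$ is necessary in both parts (Lemma \ref{lower}).

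The best earlier general bound that we know of, for faces or for vertices, is $O(\sqrt{gn})$. It comes from planarizing \cite{dv,epp} and applying the 4CT. Fisk \cite{fisk} showed that even locally planar triangulations need not be $4$-colorable, and Albertson \cite{alb} asked whether it suffices to delete a number of vertices depending only on the surface. Part (b) answers his question for triangulations of subexponential growth.

Our main tool is the computer-assisted theorem of Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and Thorup \cite{lin} that a planar triangulation can be reduced in linearly many places. They shrink a planar graph by a constant factor and restore it with Kempe changes, and we follow that plan. They also suggest using their theorem on higher surfaces, and they announce forthcoming work that is expected to answer Albertson's question in full \cite[Section 15]{lin}. We have not seen that work. As announced it gives no rate in $g$, and it does not directly bound the number of bad faces, because a deleted vertex may lie on arbitrarily many faces.

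We have not been able to remove the logarithm from (a). Nor do we decide the remaining questions of \cite{aabh}, whether triangulations of the double torus and locally planar triangulations can be colored with no bad faces at all. On the torus \cite{torus} is of course sharper for faces, and only our statement about vertices is new there.

Section \ref{sec:first} introduces the relaxed colorings that we carry through the induction, along with some topological preparation. In Section \ref{sec:one} we show that the topology of the surface can obstruct only $O(g)$ reductions at a time, and we deduce (a). In Section \ref{sec:two} we steer the reductions toward the uncolored vertices to obtain (b).

\section{First Results}\label{sec:first}

All graphs are simple unless we say otherwise. In Sections \ref{sec:first} and \ref{sec:one} a closed surface $S$ may be disconnected. Its Euler genus is the sum over its components, and equals $\dim H_1(S;\Z_2)$. Vertex colors are the elements of $K=\Z_2\times\Z_2$, and edge colors are the nonzero elements of $K$. A proper vertex coloring induces an edge coloring by adding the colors at the ends of each edge. In a triangulated disk every Gr\"unbaum coloring arises in this way, uniquely up to an additive constant.

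A {\it corner} of an embedded graph is the angle between two consecutive half-edges at a vertex. A {\it split coloring} assigns an element of $K$ to each half-edge so that the two halves of every edge differ. A corner is {\it broken} if its two half-edges differ. Let $b(G)$ be the least number of broken corners in a split coloring of $G$. Deleting vertices or edges does not increase $b$.

\begin{lemma}\label{convert}
A triangulation $G$ has an edge $3$-coloring with at most $b(G)$ bad faces, and a set of at most $b(G)$ vertices whose deletion leaves a $4$-colorable graph.
\end{lemma}

\begin{proof}
Color each edge with the sum of its halves. If a face has no broken corner, then its three corners carry distinct colors, and hence so do its three edges. The vertices with no broken corner inherit a proper $4$-coloring.
\end{proof}

It therefore suffices to prove the bounds of Theorem \ref{mainthm} for $b(G)$.

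\begin{lemma}\label{lower}
Every connected surface of Euler genus $g\geq1$ has a triangulation with $O(g)$ vertices, in which balls of radius $\rho$ have $O(\rho)$ vertices and every edge $3$-coloring has at least $\lfloor g/6\rfloor$ bad faces.
\end{lemma}

\begin{proof}
A face is bad exactly when its edge colors have nonzero sum. These sums add up to zero over a closed surface, so there is never exactly one bad face. Thus if $T$ has no Gr\"unbaum coloring, neither does $T$ with one face removed. The cube of a path on $4g$ vertices triangulates the sphere and has $g$ disjoint faces. Along these faces form connected sums with $g$ copies of the projective $K_6$, or with $\lfloor g/6\rfloor$ copies of Ulrigg's triangulation of orientable genus three \cite{u} and at most two copies of the toroidal $K_7$.
\end{proof}

To {\it cap} a closed walk $w_1\dots w_\ell$ we add a cycle $u_1\dots u_\ell$, join $u_i$ to $w_i$ and $w_{i+1}$, and join a new {\it hub} to every $u_i$. This creates no parallel edges.

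\begin{lemma}\label{complete}
A graph that is $2$-cell embedded in a surface of Euler genus at most $g$ with no spherical component extends to a triangulation with at most $420g$ additional vertices.
\end{lemma}

\begin{proof}
Add edges inside faces as long as the graph stays simple. McDiarmid and Wood \cite[Theorem 13]{mw} proved that an edge-maximal embedding in Euler genus $g$ is at most $84g$ edges short of a triangulation. Hence the face lengths $\ell$ satisfy $\sum(\ell-3)\leq 84g$. Cap each face of length $\ell\geq4$, using $\ell+1\leq5(\ell-3)$ vertices.
\end{proof}

The replacement step in the next proof is an instance of protrusion replacement \cite{meta}.

\begin{lemma}\label{short}
There is a constant $M_0$ with the following property. For every $n$-vertex triangulation $G$ of Euler genus at most $g$ there is a triangulation $G'$ of Euler genus at most $g$, with no spherical component and at most $n+14g$ vertices, such that $b(G)\leq b(G')+20g$ and every cycle of length at most $5$ in $G'$ bounds a disk with at most $M_0$ faces.
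\end{lemma}

\begin{proof}
Apply the following operations until none is possible.

Discard any spherical component. By the 4CT this does not change $b$.

If a noncontractible cycle has length at most $5$, cut along it and join a new vertex to each resulting boundary cycle. This adds at most $7$ vertices. To transfer a split coloring back, delete the cone vertices and one copy of each doubled edge, and identify the two copies of each vertex of the cycle. At most $10$ new corners appear. Each cut decreases $\sum\max(0,2g_i-1)$, where the $g_i$ are the Euler genera of the components, so there are at most $2g$ cuts.

Finally, consider a triangulated disk with a labeled boundary cycle of length at most $5$. Its {\it signature} records its chords and, for each split coloring of the boundary cycle, the least number of broken corners inside the disk in an extension. That number is at most $10$, since we may color the remaining half-edges according to a $4$-coloring of the disk. So there are finitely many signatures. Fix a smallest disk with each signature, and let $M_0$ bound their numbers of faces. If a cycle of length at most $5$ bounds a disk with more than $M_0$ faces, substitute the fixed disk with the same signature. The graph stays simple, it loses vertices, and $b$ is unchanged.
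\end{proof}

Let $\cF$ be a set of faces of a triangulation. A {\it boundary edge} of $\cF$ is an edge on exactly one face of $\cF$. Gluing the faces of $\cF$ along their common edges, and only there, produces a triangulated surface $P(\cF)$, possibly with boundary, whose graph is simple. We call $\cF$ {\it planar} if each component of $P(\cF)$ has genus zero and nonempty boundary. The following is a version of the usual breadth-first planarization \cite{dv,epp}.

\begin{lemma}\label{planarize}
Suppose a triangulation has $F$ faces, Euler genus at most $g$, and no spherical component. For every integer $t\geq1$ one can remove at most $F/t+2tg$ faces so that the remaining set is planar.
\end{lemma}

\begin{proof}
We may assume the surface $S$ is connected. Take a breadth-first spanning tree of the dual graph. Remove the levels in one residue class modulo $t$, chosen to contain at most $F/t$ faces. Let $W_i\subseteq H_1(S;\Z_2)$ be spanned by the dual cycles within levels at most $i$, with $W_i=0$ for $i<0$. For each $a$ in the residue class, choose $\dim W_{a+t}-\dim W_a$ fundamental cycles that together with $W_a$ span $W_{a+t}$. Remove those faces on these cycles that lie strictly between levels $a$ and $a+t$. This removes at most $2t$ faces for each of at most $g$ cycles.

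A dual cycle that survives between levels $a$ and $a+t$ has its class in $W_{a+t}$, and is disjoint from a set of cycles spanning $W_{a+t}$. So the mod $2$ intersection form vanishes on each remaining component. Such a component contains no handle and no M\"obius band. It has a boundary because $S$ is not a sphere.
\end{proof}

\section{Reducing Triangulations, I}\label{sec:one}

In this section we find many reducible disks, empty them, and show that all but $O(g)$ of them can be refilled. It is essential that refilling never increases the number of broken corners. If each old defect could produce two new ones, then the logarithm in (a) would become a power of $n$.

\subsection{Reducible disks.}

A {\it pattern} is a map $\kappa$ from a finite set of points on a circle to $K$. A partition of the points is {\it crossing} if there are points $p,q,p',q'$ in this cyclic order with $p,p'$ in one block and $q,q'$ in another. For nonzero $\alpha\in K$, an {\it $\alpha$-partition} for $\kappa$ is a noncrossing partition in which the colors of each block lie in one coset of $\{0,\alpha\}$. A {\it switch} adds $\alpha$ to $\kappa$ on a union of blocks. A nonempty set $\cC$ of patterns is {\it closed} if for every $\kappa\in\cC$ and $\alpha\neq0$ there is an $\alpha$-partition for $\kappa$ all of whose switches lie in $\cC$.

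The boundary cycle of a triangulated disk is its {\it ring}. We call the disk {\it reducible} if every closed set of proper colorings of its ring has a member that extends to a proper $4$-coloring of the disk.

We compare this with the standard notion \cite{rsst}. A set of edge colorings of the ring is {\it consistent} if for each member and each color $\alpha$ there is a noncrossing perfect matching of the edges not colored $\alpha$, such that exchanging the other two colors on any set of matched pairs gives another member. A disk is {\it D-reducible} if every nonempty consistent set has a member that extends to a Gr\"unbaum coloring of the disk.

\begin{lemma}\label{consistent}
The edge colorings induced by a closed set of proper ring colorings form a consistent set. Hence every D-reducible disk is reducible.
\end{lemma}

\begin{proof}
Draw the ring as a circle, and take $\kappa$, $\alpha$ and an $\alpha$-partition as in the definition. The convex hulls of the blocks are disjoint. Let $U$ be the union of those hulls and ring edges whose vertices all have colors in $\{0,\alpha\}$. The frontier of a small neighborhood of $U$ in the disk contains disjoint arcs that miss every hull and have exactly one end on each ring edge not colored $\alpha$. These arcs give the matching. Adding $\alpha$ on one side of an arc changes only the two matched edges, and any combination of such changes is a switch.
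\end{proof}

A triangulated disk is {\it obstructing} if it has a ring of length at most $4$ and an interior vertex, or a ring of length $5$ and at least two interior vertices. A cycle in a triangulation of the sphere is {\it obstructing} if both of its sides are.

A {\it configuration} is a near-triangulation with prescribed degrees. Its {\it free completion} is the triangulated disk obtained by adding a ring that realizes these degrees, and the configuration is D-reducible if this disk is. If a configuration occurs as an induced subgraph of a triangulation, then the faces meeting it form a copy of its free completion, except that ring vertices and ring edges may be identified \cite{rsst,lin}. Besides the 4CT we use two computer-assisted theorems.

\begin{theorem}[\cite{lin}]\label{linear}
There are constants $c_0>0$ and $n_0$ and a finite set of D-reducible configurations such that every triangulation of the sphere with $N\geq n_0$ vertices contains at least $c_0N$ obstructing cycles, or at least $c_0N$ induced configurations from this set that are pairwise disjoint and nonadjacent.
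\end{theorem}

\begin{theorem}[\cite{proj}]\label{projective}
A $2$-connected cubic graph in the projective plane that is not $3$-edge-colorable is obtained from the Petersen graph by replacing vertices with planar cubic graphs. In particular, it is the Petersen graph or it has a $3$-edge cut with at least two vertices on each side.
\end{theorem}

The Kempe chain analysis in the next proof goes back to Birkhoff \cite{birk}; compare \cite[Section 4]{aabh}. Theorem \ref{projective} handles the one case that this analysis leaves.

\begin{lemma}\label{small}
Every obstructing disk contains a reducible obstructing disk.
\end{lemma}

\begin{proof}
Let $\Delta$ be a minimal obstructing disk inside the given one. Its ring has no chord in $\Delta$. Let $\cC$ be a closed set of proper ring colorings. If the ring is a triangle, then every member extends by the 4CT.

{\bf Case I.} The ring is $uxwy$. Up to permuting colors there are four types of ring colorings, according to which of the pairs $\{u,w\}$ and $\{x,y\}$ are monochromatic. Given $\kappa\in\cC$, choose $\alpha$ so that $u,w$ have colors in one coset of $\{0,\alpha\}$ and $x,y$ in the other. One of the two pairs, say $\{x,y\}$, is split by the $\alpha$-partition. Switching at $x$ shows that $\cC$ contains both types with $u,w$ colored alike, or both types with $u,w$ colored differently. Apply the 4CT to $\Delta$ after identifying $u$ with $w$, or joining them, respectively.

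{\bf Case II.} The ring has length $5$. Number its edges by $\Z_5$. The edge colors sum to zero, so one color appears three times and the other two appear once, say on edges $j$ and $k$. The unordered pair $jk$ is the {\it type}, and it determines the vertex coloring up to a permutation. The type is {\it short} if $k=j\pm1$, which means that three vertex colors are used, and {\it long} otherwise. Apply Lemma \ref{consistent} with $\alpha$ the color of edge $j$. It shows that if $jk$ occurs in $\cC$, then so does $jk'$ for a neighbor $k'$ of $k$ in the cyclic order of $\Z_5\setminus\{j\}$.

If no short type occurs, this rule forces all five long types. If some but not all short types occur, we may assume that $01$ occurs and $04$ does not. Then $02$ occurs, and either $12$ occurs or both $14$ and $24$ do. Thus $\cC$ contains every type in one of the sets
\[
\{01,02,12\},\qquad \{01,02,14,24\},\qquad \{\text{short types}\},\qquad \{\text{long types}\}.
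\]
It suffices to show that each of these sets has a type that extends to $\Delta$. For the first three, apply the 4CT after changing $\Delta$ on the outside. For the first, identify the ends of the path formed by edges $3,4$. For the second, join the ends of the path formed by edges $4,0$ and also those of the path formed by edges $1,2$. For the third, join a new vertex to the whole ring.

For the last set, call the ring $v_0\dots v_4$ and attach the M\"obius band with faces $v_iv_{i+1}v_{i+3}$. We obtain a triangulation $T$ of the projective plane with at least $12$ faces. Every face contains an even number of the five new edges. A $3$-edge cut of the dual therefore corresponds to a $3$-cycle of $T$ with zero or two new edges. Such a cycle is a face of $\Delta$, by minimality, or a face of the band. By Theorem \ref{projective}, $T$ has a Gr\"unbaum coloring, and this gives a $4$-coloring of $\Delta$. If its type were short, then replacing $\Delta$ by a wheel would give a Gr\"unbaum coloring of the projective $K_6$, whose dual is the Petersen graph. So its type is long.
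\end{proof}

\subsection{Finding many disks.}

Fix $r\geq5$ at least as large as every ring length in Theorem \ref{linear}. A {\it patch} in an embedded graph is a copy of a reducible disk that has an interior vertex and ring length at most $r$. Its faces must be faces of the graph, and identifications are allowed only on the ring. Two patches are {\it disjoint} if they have no common face. To {\it empty} a patch is to delete its interior vertices and edges. This leaves a face that is an open disk.

\begin{lemma}\label{many}
For every $M$ there is $c(M)\in(0,1]$ with the following property. Let $\cF$ be a planar set of faces, with $p$ boundary edges, in a triangulation $G$ of a surface or a disk. Suppose that every cycle of length at most $5$ formed by edges of $\cF$ bounds a disk of $G$ with at most $M$ faces. Then $\cF$ contains at least $c(M)|\cF|-p$ disjoint patches.
\end{lemma}

\begin{proof}
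We may assume that $P=P(\cF)$ is connected, so $p\geq1$. Implied constants depend on $M$. It is enough to find $\Omega(|\cF|)-O(p)$ disjoint patches, since we may then scale down both constants.

Call a disk of $G$ {\it small} if it has at most $M$ faces. The dual has maximum degree $3$, so each edge belongs to $O(1)$ small disks. A cycle of length at most $5$ in $P$ is a closed trail in $G$, and therefore a cycle in $G$. Hence each edge of $P$ is on $O(1)$ such cycles.

Cap every boundary cycle of $P$ to get a triangulation $P^+$ of the sphere with $N\geq|\cF|/2$ vertices. We may assume $N\geq n_0$, and we apply Theorem \ref{linear}. Suppose first that it gives $c_0N$ configurations. At most $3p$ of them contain a new vertex or a boundary vertex of $P$. By Lemma \ref{consistent} the others yield disjoint patches in $\cF$.

Now suppose that it gives $c_0N$ obstructing cycles. We claim that only $O(p)$ cycles of length at most $5$ contain a new vertex. Note that every vertex other than a hub meets at most five new edges, and that the boundary vertices span at most $3p$ edges of $P$. A cycle through a hub is determined by the path left when the hub is deleted. This path has at most three edges and contains no hub. Its edges are all new, except possibly a middle edge joining two boundary vertices. So there are $O(p)$ cycles through hubs.

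In any other such cycle, each maximal run of new edges has length at least two. The new edges thus form the whole cycle or a single path $Q$, for which there are $O(p)$ choices. If $Q$ has four edges it determines the cycle. If it has two or three, then its ends are joined by a shorter path $Q'$ along the boundary of $P$. Every remaining edge of the cycle then lies on $Q'$, or on a cycle of length at most $4$ in $P$ through an edge of $Q'$. This leaves $O(1)$ choices and proves the claim.

Each remaining obstructing cycle bounds a small disk of $G$, and $O(p)$ of these disks contain a boundary edge of $\cF$. Each of the others consists of faces of $\cF$. It is therefore one side of its cycle in $P^+$, so it is obstructing and contains a patch by Lemma \ref{small}. A small disk shares a face with $O(1)$ others, so a constant fraction of these patches are disjoint.
\end{proof}

\subsection{Kempe chains on a surface.}

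Let $H$ be embedded in a surface $S$ of Euler genus at most $g$. Fix a set $B$ of corners, and let $\Omega_B$ be the set of split colorings whose broken corners lie in $B$. Given $\varphi\in\Omega_B$ and $\alpha\neq0$, link two half-edges if they form a corner outside $B$, or if they form an edge and their colors differ by $\alpha$. The resulting connected classes are the {\it $\alpha$-chains}. The colors in a chain lie in one coset of $\{0,\alpha\}$. Adding $\alpha$ on a union of chains gives another member of $\Omega_B$ with the same $\alpha$-chains.

To draw the chains, remove a small round neighborhood of each vertex, and represent each half-edge by the point where it leaves this neighborhood. Draw links along the small circles and along the edges. Distinct $\alpha$-chains become disjoint connected sets. A $2$-cell face of length $\ell$ becomes a polygon with $2\ell$ marked points, two for each corner. On these points $\varphi$ induces a pattern and the $\alpha$-chains induce a partition. The face is {\it crossed} if this partition is crossing for some $\alpha$.

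\begin{lemma}\label{crossed}
For every $\varphi\in\Omega_B$, at most $6g$ faces are crossed.
\end{lemma}

\begin{proof}
Fix $\alpha$, and suppose that $m$ faces have crossing partitions. For each one choose two chains that cross there. Paint every chain red or blue so that at least $m/2$ of the chosen pairs get both paints; a random painting does this on average. For each such face $f$, close a path in the red chain and a path in the blue chain by two chords of its polygon that cross once. Call the resulting closed curves $\gamma_f$ and $\delta_f$. Then $\gamma_f$ crosses $\delta_f$ exactly once and is disjoint from $\delta_{f'}$ for $f'\neq f$. The $\gamma_f$ are thus independent in $H_1(S;\Z_2)$, and $m/2\leq g$. Now sum over the three values of $\alpha$.
\end{proof}

The next lemma is what keeps broken corners from multiplying.

\begin{lemma}\label{corners}
Let $\cC$ be a closed set of patterns on the marked points of a face of length at least $3$, in each of which the two points on every edge differ. One can select a point from each corner so that the restrictions of the members of $\cC$ to the selected points include a closed set of proper colorings of the cycle on these points.
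\end{lemma}

\begin{proof}
We treat one corner at a time, keeping a closed set in which consecutive points from different corners always differ. Let $q,q'$ be the points of the next corner, so that $p,q,q',s$ are consecutive. Some member $\kappa$ has $\kappa(q)\neq\kappa(s)$ or $\kappa(p)\neq\kappa(q')$. Indeed, if a member colors these four points $x,y,x,y$, take $\alpha\notin\{0,x+y\}$. Its $\alpha$-partition separates $p$ from $q'$ or $q$ from $s$, and we switch one block.

By symmetry assume $\kappa(q)\neq\kappa(s)$. Forget $q'$, which leaves the set closed, and keep only the members in which $q$ and $s$ differ. We check that the result is closed. If the colors of $q$ and $s$ differ by something other than $\alpha$, then no switch makes them equal. If they differ by $\alpha$, merge their blocks. Since $q$ and $s$ are now consecutive, this gives an $\alpha$-partition, and its switches preserve their difference.
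\end{proof}

\begin{lemma}\label{refill}
There is a constant $k$ with the following property. Let $H$ be obtained by emptying more than $kg$ disjoint patches of a graph in a surface of Euler genus at most $g$, where $g\geq1$. Let $\psi$ be a split coloring of $H$. Then one of the patches can be refilled so that the resulting graph has a split coloring with no broken corner at a restored vertex, and with no more broken corners than $\psi$ at any vertex of $H$.
\end{lemma}

\begin{proof}
An emptied patch has at most $N=4^{2r}$ patterns. Choose $\eta>0$ so that a set of $2r$ points has at most $1/(2\eta)$ partitions. Put $\tau_i=\eta^i/N$ and $k=12/\tau_N$.

Let $B$ be the set of broken corners of $\psi$, and choose $\varphi\in\Omega_B$ uniformly at random. By Lemma \ref{crossed}, some emptied patch $f$ is crossed with probability less than $6/k=\tau_N/2$. Let $\mu(\kappa)$ be the probability that $f$ has pattern $\kappa$. For some $i\in\{0,\dots,N\}$ the interval $[\tau_{i+1},\tau_i)$ contains no value of $\mu$. Let
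\[
\cC=\{\kappa:\mu(\kappa)\geq\tau_i\}.
\]
This set is nonempty because $\tau_i\leq1/N$. We claim that it is closed.

Take $\kappa\in\cC$ and $\alpha\neq0$. With probability at least $\tau_i/2$, the face $f$ has pattern $\kappa$ and is not crossed. So for some $\alpha$-partition $\pi$, the event that $f$ has pattern $\kappa$ and the $\alpha$-chains induce $\pi$ has probability at least $\eta\tau_i=\tau_{i+1}$. Let $\kappa'$ be a switch of $\kappa$ with respect to $\pi$. Adding $\alpha$ on the corresponding chains maps this event into the event that $f$ has pattern $\kappa'$. The map is injective, since it preserves the chains. Thus $\mu(\kappa')\geq\tau_{i+1}$, and $\kappa'\in\cC$ by the choice of $i$.

Apply Lemma \ref{corners} to $\cC$. Since the disk $\Delta$ belonging to $f$ is reducible, there are $\varphi\in\Omega_B$ and a proper $4$-coloring of $\Delta$ that agree on the selected points. Extend $\varphi$ by giving each restored half-edge the color of its vertex in $\Delta$. The half-edges restored in a corner of $f$ all agree with one side of that corner. So the corner is divided into corners of which at most one is broken, and none is broken unless the original corner was in $B$.
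\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(a)]
Apply Lemma \ref{short} to get $G'$, with $n'\leq n+14g$ vertices and $F$ faces. Euler's formula gives $|F-2n'|\leq2g$. Let $c=c(M_0)$, and apply Lemma \ref{planarize} with $t=\lceil8/c\rceil$. Each removed face creates at most three boundary edges. By Lemma \ref{many}, the number of disjoint patches in $G'$ is at least
\[
cF-4(F/t+2tg)\geq cF/2-8tg\geq cn'-O(g).
\]
Empty them all to obtain $H$, and extend $H$ to a triangulation $G_1$ by Lemma \ref{complete}.

Starting from an optimal split coloring of $H$, use Lemma \ref{refill} repeatedly until at most $kg$ patches are empty. Refill each of these using an arbitrary $4$-coloring of its disk, at a cost of at most $2r$ broken corners. Thus $b(G')\leq b(H)+2rkg$, and therefore
\[
b(G)\leq b(G_1)+O(g),\qquad |V(G_1)|\leq(1-c)n+O(g).
\]
The argument needs only that the Euler genus is at most $g$, so it can be repeated. After $i$ rounds we have a triangulation $G_i$ with at most $(1-c)^in+O(g)$ vertices. For $i=\lceil c^{-1}\log(2+n/g)\rceil$ it has $O(g)$ vertices, and hence $O(g)$ corners. So $b(G)=O(g\log(2+n/g))$, and Lemma \ref{convert} completes the proof.
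\end{proof}

\section{Reducing Triangulations, II}\label{sec:two}

The logarithm arose because the defects created in one round were never repaired. When $G$ grows slowly we can repair them. We reduce a neighborhood of an uncolored vertex until that vertex disappears, and it comes back with a color when the reductions are undone.

Let $c=c(5)$ be as in Lemma \ref{many}, and let $\lambda=(1+c)^{1/3}$. Throughout this section $G$ satisfies the hypothesis of (b), and $L=\lambda^\rho$. A ball of positive radius has at least four vertices, so $L\geq4$ and $\rho\geq6$. Let $X$ be a smallest set of vertices for which $G-X$ is $4$-colorable. A proper coloring of $G-X$ extends to a split coloring whose broken corners are all at $X$. Degrees are less than $L$, so $b(G)\leq L|X|$. It remains to bound $|X|$.

\subsection{Choosing the sites.}

A {\it site} is a closed disk in $G$, bounded by a cycle of length at most $L$, together with a {\it center} $x\in X$ in its interior that has distance $\rho$ from every vertex of this cycle.

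\begin{lemma}\label{sites}
There are at least $\bigl(|X|/L^2-3g(2L+2)\bigr)/(2L)$ pairwise disjoint sites.
\end{lemma}

\begin{proof}
A disk or annulus bounded by cycles of length at most $L$ has at most $2L$ vertices of $X$ in its interior. Otherwise we could uncolor its boundary and color its interior by the 4CT, contrary to the choice of $X$.

A ball of radius $2\rho$ has at most $L^2$ vertices. So we can choose at least $|X|/L^2$ vertices of $X$ whose balls of radius $\rho$ are disjoint. From each of these balls that contains a noncontractible cycle, select one. Disjoint noncontractible cycles fall into at most $3g$ homotopy classes, and the members of a class with more than one member lie in an annulus bounded by two of them \cite[Chapter 4]{MT}. The balls of the other members lie inside this annulus. Hence each class has at most $2L+2$ members. Discard all these balls.

For a remaining center $x$, the faces incident with vertices at distance less than $\rho$ from $x$ form a $2$-connected graph $J$ whose cycles are all contractible. Take a maximal disk bounded by a cycle of $J$. It contains $J$, since a path attached to its outside would give a larger disk. The vertices at distance less than $\rho$ from $x$ are then in its interior, so it is a site. The boundary cycles of these sites are disjoint, so any two sites are nested or disjoint. Each contains at most $2L$ centers, and we keep the maximal ones.
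\end{proof}

\subsection{Removing the centers.}

Fix $m$ disjoint sites and a $4$-coloring of $G-X$. In the site with center $x$, give each vertex the {\it height} $h(v)=\min(\operatorname{dist}_G(v,x),\rho)$. We shall alter the sites while preserving the following conditions.
\begin{itemize}
\item Each site is a connected simple plane graph with its original boundary cycle.
\item Its inner faces are triangles, except perhaps for one, the {\it hole}, which does not meet the boundary cycle.
\item Vertices keep their heights, and adjacent heights differ by at most $1$.
\item The vertices outside $X$ are properly $4$-colored.
\end{itemize}
If a site has no hole, the permitted move is:
\begin{enumerate}
\item[(1)] Empty a patch that does not meet the boundary cycle.
\end{enumerate}
If it has a hole, let $u,v,w$ be consecutive on the boundary walk of the hole, with $v$ of greatest height on this walk. Then $|h(u)-h(w)|\leq1$. The permitted moves are:
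\begin{enumerate}
\item[(2)] If $u=w$, so that $v$ has degree one, delete $v$.
\item[(3)] If $u\neq w$, and they have different colors or one is uncolored, add an edge $uw$ cutting off the corner at $v$.
\item[(4)] If $u\neq w$, and they have the same color and the same height, identify them across this corner.
\end{enumerate}
Whenever two parallel edges appear, we delete everything inside the $2$-cycle they form and merge them into one edge. Two boundary vertices are never joined or identified, so this does not affect the boundary cycle. All four conditions are preserved.

A site is {\it finished} once its center has been deleted, and we then make no more moves in it. Move (1) decreases the number of vertices. The other moves add no vertex, and they shorten or destroy the hole. So only finitely many moves can be made.

The heights are there to keep the center far from the boundary. This lets us pass from a linear isoperimetric inequality to exponential growth, as in the work of Postle and Thomas \cite{pt}.

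\begin{lemma}\label{moveone}
Move (1) is available in every unfinished site with no hole.
\end{lemma}

\begin{proof}
Suppose not. Let $\cF_i$ be the set of inner faces whose vertices all have height at most $i$, and let $1\leq i\leq\rho-1$. The faces of $\cF_i$ avoid the boundary cycle. By Lemma \ref{small}, no cycle formed by their edges bounds an obstructing disk. So each such cycle of length at most $5$ bounds a disk with at most $5$ faces. Since $\cF_i$ contains no patch, Lemma \ref{many} shows that it has at least $c|\cF_i|$ boundary edges. These edges lie on distinct faces of $\cF_{i+1}\setminus\cF_i$. Hence $|\cF_{i+1}|\geq(1+c)|\cF_i|$.

The center is present, so $\cF_1\neq\emptyset$. At most $L$ vertices have height less than $\rho$, so $|\cF_{\rho-1}|\leq2L$. Therefore $(1+c)^{\rho-2}\leq2L$. This gives $L^3=(1+c)^\rho\leq8L$, which is impossible for $L\geq4$.
\end{proof}

\begin{lemma}\label{finish}
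Using the moves (1)--(4) and Kempe changes, one can finish all but at most $6g$ sites.
\end{lemma}

\begin{proof}
Suppose that more than $6g$ sites are unfinished and no move is available. By Lemma \ref{moveone} each of them has a hole, which has length at least $4$. Take $u,v,w$ on this hole as above. Then $u$ and $w$ have the same color and different heights, and by symmetry $h(w)=h(v)$. Let $z$ follow $w$ on the walk. Since $w$ also has greatest height, $v$ and $z$ are distinct and have the same color. Thus $u,v,w,z$ are colored alternately with two colors.

Extend the coloring to a split coloring whose set $B$ of broken corners lies at vertices of $X$. By Lemma \ref{crossed}, one of these holes is not crossed. Choose $\alpha$ so that its two alternating colors lie in different cosets of $\{0,\alpha\}$. Then $u$ and $w$, or else $v$ and $z$, lie in different $\alpha$-chains. Add $\alpha$ on one of these chains and make move (3). The lemma follows because only finitely many moves can be made.
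\end{proof}

\subsection{Restoring the sites.}

\begin{lemma}\label{restore}
The number $m$ of sites is at most $(6+kL)g$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{finish}. At least $m-6g$ vertices of $X$ have now been deleted. We undo the moves of each site in reverse order, giving a color to every restored vertex and uncoloring none. The sites are disjoint, so their sequences may be interleaved as we please.

Undoing (2), (3) or (4) is immediate. To restore the inside of a $2$-cycle, color the plane graph on and inside it by the 4CT, and permute the colors to match those already present on its two adjacent vertices. If more than $kg$ sites are waiting to undo a move (1), then Lemma \ref{refill} lets one of them do so, with broken corners only at vertices that were already uncolored. We can therefore continue until all but at most $kg$ sites are fully restored.

In each remaining site, uncolor the boundary cycle, put back the original interior, and color the interior by the 4CT. We have now properly $4$-colored all but at most $|X|-(m-6g)+kgL$ vertices of $G$. The minimality of $X$ gives the result.
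\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(b)]
Lemmas \ref{sites} and \ref{restore} give $|X|=O(L^4g)$. Hence $b(G)=O(L^5g)$, and Lemma \ref{convert} applies.
\end{proof}

\end{document}
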